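\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\SA}{\mathscr A}
\newcommand{\SB}{\mathscr B}
\newcommand{\SI}{\mathscr I}
\newcommand{\SJ}{\mathscr J}
\newcommand{\SO}{\mathscr O}
\newcommand{\SQ}{\mathscr Q}
\newcommand{\SR}{\mathscr R}
\newcommand{\ST}{\mathscr T}
\newcommand{\SU}{\mathscr U}
\newcommand{\SX}{\mathscr X}
\newcommand{\WP}{\widetilde{\Pi}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Degeneration of smooth surfaces to multiple planes]
{Degeneration of smooth surfaces to multiple planes\\
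and connectedness without embedded points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two smooth surfaces in $\PP^N$ with the same Hilbert
polynomial, each spanning at least a $\PP^7$, can be joined in the
Hilbert scheme of $\PP^N$ through surfaces without embedded points.
The embeddings are the given ones and may be arbitrarily special. To
join the surfaces we let each embedding degenerate to a finite morphism
onto a plane, and we show that the flat limits belong to a single
irreducible family of multiple planes. This is an analogue for surfaces
of the theorem of Hartshorne, Lella and Schlesinger on space curves.
The proof uses a result of separate interest: the trisecant lines of a
smooth surface spanning at least a $\PP^7$ sweep out at most a threefold.
\end{abstract}

\maketitle

\section{Introduction}

This article has two parts. The first is projective geometry: we bound
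the variety of trisecant lines of a smooth surface and use the bound to
describe all the fibers of a general projection onto a plane. In the
second we apply this description to degenerate smooth surfaces to
multiple planes, and we connect the components of the Hilbert scheme
that parametrize smooth surfaces.

\medskip

By Hartshorne's theorem \cite{H1}, the Hilbert scheme of subschemes of
$\PP^N$ with a given Hilbert polynomial is connected. The paths in the
proof go through schemes with embedded and isolated components, even
when their ends are smooth varieties. Such components cannot be avoided
simply by staying among smooth varieties, because the locus of these is
often disconnected. An intermediate class is that of \emph{unmixed}
schemes, those which are equidimensional and have no embedded associated
points. Gallego, Gonz\'alez and Purnaprajna \cite{GGP} obtained ropes as
limits of smooth curves whose embeddings tend to a finite morphism, and
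they pointed to the problem of joining smooth curves through schemes
without embedded points. For the early history of that problem in
$\PP^3$, see \cite{H2}.

\medskip

For smooth space curves the problem was solved by Hartshorne, Lella and
Schlesinger \cite{HLS}, with a method introduced in \cite{LS}. They
showed that, under a suitably weighted one--parameter group, every
smooth curve in $\PP^3$ specializes to a multiple line which is an
extremal curve in the sense of Martin-Deschamps and Perrin \cite{MDP}.
The extremal curves of given degree and genus form an irreducible
family. We do not know of a corresponding result for varieties of higher
dimension in a given projective space.

\medskip

Here we prove such a result for surfaces. Consider smooth, irreducible
surfaces $X\subset\PP^N$ that satisfy the following condition:
\[
(*)\qquad
\begin{array}{l}
\text{the secant variety of $X$ has dimension $5$, and the trisecant}\\
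\text{lines of $X$ sweep out a set of dimension at most $3$.}
\end{array}
\]
We show (see Theorem~\ref{trisecant} and Corollary~\ref{star}) that $(*)$
holds whenever the linear span of $X$ has dimension at least $7$. We
then show (see Theorems~\ref{degeneration} and~\ref{connected}) that all
surfaces satisfying $(*)$ with the same Hilbert polynomial specialize
into one irreducible family of unmixed multiple planes. Nothing is
assumed about the cohomology of $\SO_X(1)$, and the embedding is not
replaced by a Veronese multiple.

\medskip

The degeneration is modeled on the one in \cite{HLS}: one coordinate
normal to the plane tends to zero slowly and the others tend to zero
much faster. Two difficulties appear for surfaces. First, a general
projection of $X$ to $\PP^3$ has triple points, and the construction
needs the three points over each of them not to lie on a line. Collinear
triples are not excluded by the general projection theorem; they are
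allowed for, for instance, in Lazarsfeld's work on regularity \cite{L}.
We exclude them in Section 2, by means of the classical method of foci
(see \cite{AG}), and we study the fibers of the projection in Section 3.

\medskip

Second, an extremal multiple line is given by two binary forms without
common zeros, so the irreducibility of the family is clear. Our multiple
planes are given by three ternary forms with a prescribed, usually very
large, number of common zeros. In Section 4 we single out an irreducible
family of such triples. In Section 5 we check, with Kodaira vanishing,
that the limits of smooth surfaces belong to it.

\medskip

The result is not a complete answer in higher dimension. We do not treat
varieties of dimension at least $3$, nor surfaces in $\PP^4$, and for
surfaces spanning $\PP^5$ or $\PP^6$ we have to assume $(*)$. Moreover
the multiple planes, although unmixed, may fail to be Cohen--Macaulay at
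finitely many points.

\medskip

\noindent{\bf Convention.} The ground field is $\CC$. Surfaces called
smooth are also projective and irreducible. A trisecant line of a
variety is a line that contains at least three distinct points of it.

\section{Trisecant lines of smooth surfaces}

In this section we prove that condition $(*)$ is automatic when the span
of the surface is large enough. A family of trisecants that sweeps out a
fourfold carries three natural line fields, and we argue according to
how many of the planes spanned by two of them are integrable.

\begin{theorem}\label{trisecant}
Let $X\subset\PP^N$ be a smooth, non--degenerate surface, with
$N\geq7$. Then the union of the trisecant lines of $X$ has dimension at
most $3$.
\end{theorem}

\begin{proof}
Let $\PP^N$ be the space of lines in a vector space $V$, so that
$\dim V\geq8$, and let $\widehat X\subset V$ be the cone over $X$.
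Suppose that the statement is false. By generic smoothness there is a
three--dimensional variety $T\subset X^3$ of triples of distinct
collinear points whose lines sweep out a fourfold. We replace $T$ by a
small analytic open set, and we shrink it further when needed, so that
the families of subspaces of $V$ defined below have constant dimension.
Such a family is constant along the integral curves of a vector field if
and only if its sections are stable under differentiation by that field.

\medskip
\noindent\emph{Step 1.} A frame on $T$.

\smallskip
\noindent
Lift the three points to holomorphic maps $p_1,p_2,p_3:T\to V$ such that
\[
p_1+p_2+p_3=0,
\]
and let $U=\langle p_1,p_2\rangle$. For $u\in U$, differentiation gives a
linear map $\theta_u$ from the tangent space of $T$ to $V/U$. It depends
linearly on $u$, and it is injective for general $u$ because the lines
sweep out a fourfold.

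The map $[p_i]:T\to X$ has rank at most $2$. So there is a nowhere zero
vector field $e_i$ with $e_ip_i=\lambda_ip_i$ for some function
$\lambda_i$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$ put
\[
w_i=e_ip_j-\lambda_ip_j=-(e_ip_k-\lambda_ip_k).
\]
Then $\theta_u(e_i)$ is a multiple of $w_i$ for every $u$, and
$\theta_{p_i}(e_i)=0$. No nonzero tangent vector is killed by all the
$\theta_u$, so $e_1,e_2$ are independent. Hence $w_1,w_2$ are independent
modulo $U$, and $\theta_{p_3}$ is injective on $\langle e_1,e_2\rangle$.
As $\theta_{p_3}$ kills $e_3$, the fields $e_1,e_2,e_3$ form a frame.
Therefore
\[
K=\langle p_1,p_2,w_1,w_2,w_3\rangle
\]
has dimension $5$. In particular each $[p_i]$ is a submersion, and
$T_i=\langle p_i,w_j,w_k\rangle$ is the tangent space to $\widehat X$ at
$p_i$. The space $T_i$ is constant along $e_i$.

Let $c_i$ be the coefficient of $e_i$ in $[e_j,e_k]$. We may assume that
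each $c_i$ is either identically zero or nowhere zero. From
\[
e_2e_3p_3=e_2(\lambda_3p_3),\qquad
e_2e_3p_2=e_3(\lambda_2p_2)+[e_2,e_3]p_2
\]
we obtain
\begin{equation}\label{mixed}
e_2e_3p_1\equiv-c_1w_1 \pmod{T_1+\CC p_2}.
\end{equation}
This formula, its analogues and the constancy of $T_i$ along $e_i$ show
that $e_ie_jp_h\in K$ for all $h$ and all $i\neq j$. Hence the span of
the $p_h$ and of their derivatives of order at most $2$ is
\[
\Omega=K+\langle e_1^2p_2,\ e_2^2p_1,\ e_3^2p_1\rangle .
\]

\medskip
\noindent\emph{Step 2.} Every possibility for the $c_i$ leads to a
contradiction. After renumbering there are three cases.

\medskip
\noindent\emph{Case 2.1} ($c_1\neq0$ and $c_2\neq0$).
Let $O_1$ be the span of $p_1$ and its derivatives of order at most $2$.
It is the second osculating space of $\widehat X$ at $p_1$, so it is
constant along $e_1$ and has dimension at most $6$. By \eqref{mixed}, the
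space $O_1+\CC p_2$ contains $w_1$. So it contains $K$ and is stable
under $e_1$. It then contains $e_1^2p_2$, and thus it equals $\Omega$.
Hence $\dim\Omega\leq7$ and $\Omega$ is constant along $e_1$. Since
$c_2\neq0$, it is also constant along $e_2$. Starting at a point and
flowing first along $e_1$ and then along $e_2$, we get a surface in $T$ on
which $\Omega$ is constant. The image of this surface under $[p_3]$
contains an open subset of $X$. So $\widehat X\subset\Omega$, which is
impossible.

\medskip
\noindent\emph{Case 2.2} ($c_1\neq0$ and $c_2=c_3=0$).
The plane fields $\langle e_1,e_3\rangle$ and $\langle e_1,e_2\rangle$
are integrable. Let $s_2$ and $s_3$ be respective first integrals. They
descend through $[p_1]$ to local coordinates on $X$, so $p_1$ is
proportional to a map $q(s_2,s_3)$. Modulo $T_1$, the vector $e_2e_3p_1$
is a nonzero multiple of $q_{23}=\partial^2q/\partial s_2\partial s_3$.
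By \eqref{mixed},
\[
K=T_1+\CC q_{23}+\CC p_2 .
\]
The first two summands are constant along $e_1$ and $e_1p_2\in K$. So
$K=K(s_2,s_3)$ is constant along $e_1$.

Let $\alpha(s_2)$ be the span of the spaces $T_3$ over a leaf
$s_2=\mathrm{const}$, and let $\beta(s_3)$ be the span of the spaces
$T_2$ over a leaf $s_3=\mathrm{const}$. Since $T_3$ is constant along
$e_3$, by analyticity $\alpha(s_2)$ is already spanned along any integral
curve of $e_1$ in the leaf. The same holds for $\beta(s_3)$. As
$T_2+T_3=K$, we get
\[
\alpha(s_2)+\beta(s_3)=K(s_2,s_3).
\]
The spaces $\beta(s_3)$ together span $V$, and so do the $\alpha(s_2)$.
Hence none of them equals $K$. None has dimension $3$, because the Gauss
map of a smooth nonlinear variety is finite \cite[Chapter I]{Z}. So all
have dimension $4$, and $\dim(\alpha(s_2)\cap\beta(s_3))=3$.

Take two different members $\alpha,\alpha'$ of the first family. Each
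meets a given $\beta$ in a hyperplane of $\beta$. So
$\dim(\alpha\cap\alpha')\geq2$ and $\dim(\alpha+\alpha')\leq6$. A general
$\beta$ is therefore not contained in $\alpha+\alpha'$, which forces
$\beta\cap\alpha=\beta\cap\alpha'$. Thus $M=\alpha\cap\alpha'$ has
dimension $3$ and lies in the general $\beta$. Then the image of $T_2$ in
$V/M$ is contained in the line $\beta/M$. This says that the projection
of $X$ from $M$ has zero differential at a general point. So $X$ lies in
a $\PP^3$, which is impossible.

\medskip
\noindent\emph{Case 2.3} ($c_1=c_2=c_3=0$).
The first integrals of the three plane fields are coordinates
$s_1,s_2,s_3$ on $T$, and after rescaling $e_i=\partial_i$. The plane
$\langle p_3,w_1\rangle=\langle p_3,\partial_1p_3\rangle$ does not depend
on $s_3$, so it contains $\partial_3w_1$. Suppose that
$\partial_3w_1\notin\CC w_1$ on an open set. Then $p_3$ belongs to
\[
M=\langle p_2,\ \partial_1p_2,\ \partial_3p_2,\
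\partial_3\partial_1p_2\rangle .
\]
The space $M$ does not depend on $s_2$, so it contains $\partial_2p_3$ as
well. Hence $K\subset M$, although $\dim M\leq4$. Therefore $[w_1]$ does
not depend on $s_3$. By symmetry, each $w_i$ is proportional to a vector
$v_i(s_i)$ that depends only on $s_i$.

Let $q(s_1,s_2)$ be a lift of $[p_3]$. Then
$\partial_iq=\mu_iq+\nu_iv_i$ for $i=1,2$, and $q,v_1,v_2$ are
independent. Comparing the coefficients of $q$ in the two mixed
derivatives gives $\partial_2\mu_1=\partial_1\mu_2$. So we can rescale $q$
to make $\mu_1=\mu_2=0$. Then
$\partial_1\partial_2q\in\CC v_1\cap\CC v_2=0$, that is,
\[
q=q_0+a(s_1)+b(s_2),\qquad a(0)=b(0)=0,
\]
with $a$ and $b$ nonconstant.

The set of $v\in V$ such that $v+b(s_2)\in\widehat X$ for all $s_2$ is
Zariski closed and contains the curve $q_0+a(s_1)$. So it contains an
affine algebraic curve, and hence a branch at infinity $u^{-k}v(u)$, with
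$k\geq1$, $v$ holomorphic and $v(0)\neq0$. Since $\widehat X$ is a cone,
both $v(u)$ and $v(u)+u^kb(s_2)$ lie on $\widehat X$. For each $f$ in the
ideal of $\widehat X$ we get
\[
0=\lim_{u\to0}u^{-k}\bigl(f(v(u)+u^kb(s_2))-f(v(u))\bigr)
=df_{v(0)}(b(s_2)).
\]
So all the vectors $b(s_2)$ lie in the Zariski tangent space to
$\widehat X$ at $v(0)$, which has dimension $3$ because $X$ is smooth. In
the same way the vectors $a(s_1)$ span a space of dimension at most $3$.
Then the values of $q$ span a space of dimension at most $7$, which is
impossible.
\end{proof}

\begin{cor}\label{star}
A smooth surface whose linear span has dimension at least $7$ satisfies
$(*)$.
\end{cor}

\begin{proof}
By Severi's theorem (see \cite{Z}), the only smooth surface that spans at
least a $\PP^5$ and has a secant variety of dimension less than $5$ is
the Veronese surface in $\PP^5$. The rest is Theorem~\ref{trisecant}.
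\end{proof}

\section{Fibers of general projections}

In this section we show that every fiber of a general projection onto a
plane is nearly generated by one coordinate, and that linear forms supply
what is missing. From now on $N\geq5$, and the coordinates of $\PP^N$ are
\[
x_0,x_1,x_2,\ y,\ z_1,\dots,z_{N-3}.
\]
We identify $\PP^2$ with the plane $\Pi=\{y=z_1=\dots=z_{N-3}=0\}$. The
complement of $\{x_0=x_1=x_2=0\}$ in $\PP^N$ is
\[
\mathbf V=\Spec_{\PP^2}\Sym\bigl(\SO(-1)y\oplus\SO(-1)z_1\oplus\dots
\oplus\SO(-1)z_{N-3}\bigr).
\]
If $X\subset\mathbf V$ is a smooth surface of degree $d$, the projection
$\pi:X\to\PP^2$ is finite and flat of degree $d$. Let $X_p$ be its fiber
over a point $p$. Dividing by an $x_i$ that does not vanish at $p$, we
regard $y$ and the $z_j$ as elements of the algebra $\SO_{X_p}$. Let
$\CC[y]_p$ be the subalgebra generated by $y$, and let
\[
e(p)=d-\dim\CC[y]_p .
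\]

\begin{proposition}\label{fibers}
Let $X\subset\PP^N$ be a smooth surface satisfying $(*)$. For a general
choice of coordinates the following hold:
\begin{enumerate}
\item the points $p$ with $e(p)\geq1$ form a nonempty curve
$C\subset\PP^2$;
\item $e(p)\leq2$ for all $p$, with equality at only finitely many
points;
\item for all $p$, the images of the $z_j$ span $\SO_{X_p}/\CC[y]_p$.
\end{enumerate}
\end{proposition}

We use the classical trisecant lemma for a curve that may be reducible,
so we recall its proof.

\begin{lemma}\label{curve}
The trisecant lines of a reduced curve $\Gamma\subset\PP^3$ do not sweep
out a dense subset of $\PP^3$.
\end{lemma}

\begin{proof}
Otherwise there is a two--dimensional family $T$ of triples
$(q_1,q_2,q_3)$ of distinct collinear points of $\Gamma$ whose lines
dominate $\PP^3$. For a general member $l$, the natural map
$\SO_l^{\oplus2}\to N_{l/\PP^3}=\SO_l(1)^{\oplus2}$ from the tangent space
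of $T$ has nonzero determinant, a form of degree $2$. The differential of
$q_i:T\to\Gamma$ has a kernel, so this form vanishes at each of the three
points $q_i$. That is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fibers}]
We factor $\pi$ as the projection $\varphi=(x_0:x_1:x_2:y)$ to $\PP^3$,
from a general center $\Lambda$ of codimension $4$, followed by the
projection from a general point $o\in\PP^3$.

\medskip
\noindent\emph{Step 1.} The projection to $\PP^3$.

\smallskip
\noindent
By the general projection theorem (see \cite[Chapter 4, \S6]{GH} or
\cite{CF}), $\varphi$ is the normalization of its image $Y$, and at each
singular point $Y$ has analytic equation $uv=0$, $u^2=v^2w$ or $uvw=0$.
The points of the last type are called triple points. Let $\Gamma$ be the
reduced singular curve of $Y$. It is not empty, since a smooth surface in
$\PP^3$ is linearly normal and $X$ spans at least a $\PP^5$. Put
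$\SQ=\varphi_*\SO_X/\SO_Y$.

At a point $q\in\Gamma$ which is not a triple point, the local equations
show that $\Gamma$ is smooth, that $\SQ\simeq\SO_\Gamma$, and that
$\varphi^{-1}(q)$ has length $2$. The line spanned by $\varphi^{-1}(q)$
meets $\Lambda$ at one point, which we call $\delta(q)$. At a triple point
$q$ the fiber consists of three reduced points, and $\SQ$ is the cokernel
of $\SO\to\SO/(u)\oplus\SO/(v)\oplus\SO/(w)$.

Condition $(*)$ has two consequences. The lines spanned by the subschemes
of length $2$ of $X$ form an irreducible $\PP^1$--bundle of dimension $5$,
which is generically finite over the secant variety. So the locus over
which its fibers are infinite has dimension at most $3$, and $\Lambda$
misses it. Hence \emph{$\delta$ has finite fibers}. Also $\Lambda$ meets no
trisecant line of $X$. Hence \emph{the three points over a triple point
are not collinear}.

\medskip
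\noindent\emph{Step 2.} The lines through $o$.

\smallskip
\noindent
Each of the following families of lines sweeps out a set of dimension at
most $2$: the tangent lines of $\Gamma$; the trisecants of $\Gamma$ (by
Lemma~\ref{curve}); the lines through a triple point that meet $\Gamma$
again or are tangent there to a sheet of $Y$; and the lines joining two
points $q\neq q'$ with $\delta(q)=\delta(q')$ (by Step 1). A general point
$o$ lies outside these sets and outside $Y$. It lies on only finitely many
lines that join two points of $\Gamma$, since these lines depend on two
parameters. So a line $l$ through $o$ is of one of the following types,
and only finitely many are of type (c) or (d):
\begin{enumerate}
\item[(a)] $l$ misses $\Gamma$;
\item[(b)] $l\cap\Gamma$ is one reduced point, not a triple point;
\item[(c)] $l\cap\Gamma$ consists of two reduced points $q,q'$, not triple
points, and $\delta(q)\neq\delta(q')$;
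\item[(d)] $l$ meets $\Gamma$ only at a triple point and is transverse to
the three sheets.
\end{enumerate}

Let $l$ correspond to $p\in\PP^2$. Then $X_p=\varphi^{-1}(l)$, and $y$ is
an affine coordinate on $l\setminus\{o\}$. By the local description of
$\SQ$,
\[
\SO_{X_p}/\CC[y]_p=\SQ\otimes\SO_l
=\bigoplus_{q\in l\cap\Gamma}\SO_{\varphi^{-1}(q)}/\CC .
\]
This has dimension $0,1,2,2$ in the four cases, which proves (1) and (2),
with $C$ the projection of $\Gamma$.

If $q$ is not a triple point, a linear form on $\PP^N$ maps to zero in the
one--dimensional space $\SO_{\varphi^{-1}(q)}/\CC$ exactly when it
vanishes at $\delta(q)$. So the linear forms map onto the sum above in
cases (b) and (c). They do so in case (d) because the three points are
not collinear. The forms $x_i$ and $y$ map to zero, so (3) follows.
\end{proof}

\section{Extremal multiple planes}

In this section we define the schemes that will appear as limits and we
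prove that they form an irreducible family. We call them extremal by
analogy with the multiple lines used in \cite{HLS}; no extremal property
will be needed.

\begin{definition}\label{admissible}
Let $d\geq3$, $a\geq1$ and $\ell\geq0$ be integers. Let $F,G_1,G_2$ be
forms on $\PP^2$ of degrees $a+d-2$, $a$, $a$, and let $Z$ be the scheme
they define. The triple $(F,G_1,G_2)$ is admissible of type $(d,a,\ell)$
if
\begin{enumerate}
\item the scheme $\{G_1=G_2=0\}$ is finite;
\item $Z$ is an open and closed subscheme of $\{G_1=G_2=0\}$, of length
$\ell$; and
\item $H^1(\SI_Z(a+d-2))=0$.
\end{enumerate}
\end{definition}

To an admissible triple we attach the graded $\SO_{\PP^2}$--algebra
\begin{equation}\label{algebra}
\SB=\SO\oplus\SO(-1)\oplus\dots\oplus\SO(2-d)\oplus\SI_Z(a-1),
\end{equation}
whose summands have degrees $0,1,\dots,d-1$. The product of the summands
of positive degrees $i$ and $j$ is the natural one if $i+j\leq d-2$, is
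given by $F:\SO(1-d)\to\SI_Z(a-1)$ if $i+j=d-1$, and is zero if
$i+j\geq d$.

Send $\SO(-1)y$ identically to the summand of degree $1$. For $j=1,2$ send
$\SO(-1)z_j$ to the last summand by $G_j$, and send the other $z_j$ to
zero. These maps generate $\SB$, because $F,G_1,G_2$ generate $\SI_Z$. So
they embed $\Spec\SB$ in $\mathbf V$, as a closed subscheme of $\PP^N$.

\begin{definition}
The subscheme $\WP(F,G_1,G_2)=\Spec\SB$ of $\PP^N$ is called an extremal
multiple plane of type $(d,a,\ell)$.
\end{definition}

The scheme $\WP(F,G_1,G_2)$ is supported on $\Pi$ and has multiplicity
$d$. It is unmixed, since $\SB$ is torsion free, and it is
Cohen--Macaulay away from $Z$. Its Hilbert polynomial is
\begin{equation}\label{hilb}
P(m)=\sum_{i=0}^{d-2}\binom{m-i+2}{2}+\binom{m+a+1}{2}-\ell .
\end{equation}
The three coefficients of $P$ determine $d$, $a$ and $\ell$ in turn.

\begin{proposition}\label{irreducible}
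If admissible triples of type $(d,a,\ell)$ exist, they are parametrized by
a smooth, irreducible variety $\ST$. The corresponding extremal multiple
planes form a flat family of subschemes of $\PP^N$ over $\ST$.
\end{proposition}

\begin{proof}
The pairs $(G_1,G_2)$ satisfying (1) of Definition~\ref{admissible} form
an open subset $\SU$ of an affine space. Their zero schemes form a finite
flat family of degree $a^2$ over $\SU$. Open and closed subschemes of this
family correspond to idempotents in a locally free algebra, and
idempotents lift uniquely through nilpotent ideals. So the open and closed
subschemes of length $\ell$ are represented by a scheme $\SU_\ell$, \'etale
and of finite type over $\SU$. In particular $\SU_\ell$ is smooth.

Let $\SU^\circ\subset\SU$ be the open set where the two curves meet
transversally. Its preimage is dense in $\SU_\ell$, because \'etale maps
are open. This preimage is the covering of $\SU^\circ$ whose fiber is the
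set of subsets of cardinality $\ell$ of the $a^2$ points. The monodromy on
these points is the full symmetric group: this is the uniform position
theorem \cite[Chapter III, \S1]{ACGH}, applied to a smooth curve
$\{G_1=0\}$ embedded by forms of degree $a$. So the covering is connected
and $\SU_\ell$ is irreducible.

Condition (3) defines an open subset of $\SU_\ell$. Over it the spaces
$H^0(\SI_Z(a+d-2))$ form a vector bundle, by cohomology and base change.
The admissible triples form the open subset $\ST$ of its total space where
$F$ vanishes at no point of $\{G_1=G_2=0\}\setminus Z$. So $\ST$ is smooth
and irreducible.

The universal scheme $Z$ is flat over $\ST$. Hence its ideal sheaf is flat
over $\ST$ and restricts to the ideal sheaf on each fiber, and it is
generated by the universal forms. The construction \eqref{algebra}, carried
out over $\ST$, gives the required flat family.
\end{proof}

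\section{Degeneration of smooth surfaces}

In this section we combine the previous results. As in \cite{GGP}, we take
a family of embeddings that tends to a finite morphism, here the
projection $\pi:X\to\Pi$, and we identify the flat limit of the images.

\begin{theorem}\label{degeneration}
Let $X\subset\PP^N$ be a smooth surface of degree $d$ satisfying $(*)$. In
suitable coordinates, let $X_t$, for $t\neq0$, be the image of $X$ under
the automorphism
\[
(x_0:x_1:x_2:ty:t^{d-1}z_1:t^{d-1}z_2:t^dz_3:\dots:t^dz_{N-3})
\]
of $\PP^N$. Then the flat limit of $X_t$ at $t=0$ is an extremal multiple
plane. Its type depends only on the Hilbert polynomial of $X$.
\end{theorem}

\begin{proof}
Choose coordinates as in Proposition~\ref{fibers}. Since $X$ spans at
least a $\PP^5$, we have $d\geq4$.

\medskip
\noindent\emph{Step 1.} Construction of the triple.

\smallskip
\noindent
Let $\SA=\pi_*\SO_X$, a vector bundle of rank $d$. The powers
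$1,y,\dots,y^{d-2}$ are independent on a general fiber, so they give an
exact sequence
\begin{equation}\label{quotient}
0\longrightarrow\bigoplus_{i=0}^{d-2}\SO(-i)\longrightarrow\SA
\longrightarrow\SJ\longrightarrow0 .
\end{equation}
Proposition~\ref{fibers} describes the fibers of $\SJ$. If $p\notin C$,
the fiber is a line spanned by $y^{d-1}$. If $p\in C$, the elements
$1,y,\dots,y^{d-2}$ span $\CC[y]_p$, so the fiber has dimension
$e(p)\leq2$ and is spanned by the $z_j$.

Thus $\SJ$ is a line bundle away from a finite subset of $C$. By
\eqref{quotient} it has depth at least $1$ at every closed point. So it is
torsion free, and
\[
\SJ\simeq\SI_Z(a-1)
\]
for an integer $a$ and a finite scheme $Z$ supported on $C$. The images of
$y^{d-1}$ and of $z_j$ are forms $F$ and $G_j$, of degrees $a+d-2$ and $a$.
By \eqref{quotient}, a linear form whose image in $H^0(\SJ(1))$ is zero
agrees on $X$ with a combination of $x_0,x_1,x_2,y$. As $X$ spans at least
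a $\PP^5$, the $G_j$ span a space of dimension at least $2$. In particular
$a\geq1$.

\medskip
\noindent\emph{Step 2.} After a general linear change of the $z_j$, the
triple $(F,G_1,G_2)$ is admissible and defines $Z$.

\smallskip
\noindent
The $G_j$ generate $\SI_Z$ in a neighborhood of $C$. Every curve in
$\PP^2$ meets $C$, so the $G_j$ have no common factor. Hence two general
combinations $G_1,G_2$ have finitely many common zeros. They generate
$\SI_Z$ at the points of $Z$, because there the fiber of $\SJ$ has
dimension $2$ and is spanned by the $G_j$. They have no common zero on the
curve $C\setminus Z$, where the $G_j$ have no base point. Finally, $F$ does
not vanish outside $C$. So $F,G_1,G_2$ generate $\SI_Z$, and conditions (1)
and (2) of Definition~\ref{admissible} hold.

Let $H$ be the hyperplane class of $X$. By a theorem of Mumford, the double
point class $(d-4)H-K_X$ is base point free (see \cite{BM} and \cite{KP}).
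So $(d-1)H-K_X$ is ample, and Kodaira vanishing gives
$H^1(\SA(d-1))=H^1(\SO_X(d-1))=0$. Also $H^2(\SO_{\PP^2}(d-1-i))=0$ for
$i\leq d-2$. Then \eqref{quotient} gives
$H^1(\SI_Z(a+d-2))=H^1(\SJ(d-1))=0$, which is condition (3).

\medskip
\noindent\emph{Step 3.} The flat limit.

\smallskip
\noindent
For $0\leq i\leq d-2$ let $\SA_i\subset\SA$ be the subsheaf
$\bigoplus_{h\leq i}\SO(-h)y^h$, and for $i\geq d-1$ let $\SA_i=\SA$. Then
$\SA_i\SA_j\subset\SA_{i+j}$, so we can form the Rees algebra
\[
\SR=\bigoplus_{i\geq0}\SA_i\,t^i\subset\SA[t].
\]
It has no $\CC[t]$--torsion, so $\SX=\Spec\SR$ is flat over $\mathbf A^1$.
By Step 2, $\SR$ is generated as an $\SO_{\PP^2}[t]$--module by the
subsheaves corresponding to
\[
1,\ ty,\ \dots,\ (ty)^{d-1},\ t^{d-1}z_1,\ t^{d-1}z_2 .
\]
So $\SX$ is finite over $\PP^2\times\mathbf A^1$, and the elements
$ty,\,t^{d-1}z_1,\,t^{d-1}z_2,\,t^dz_3,\dots$ define a closed immersion of
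$\SX$ in $\mathbf V\times\mathbf A^1$. Being proper over $\mathbf A^1$, the
image is closed in $\PP^N\times\mathbf A^1$. Its fiber over $t\neq0$ is
$X_t$. Its fiber over $0$ is the spectrum of
$\SR/t\SR=\bigoplus\SA_i/\SA_{i-1}$. This is the algebra \eqref{algebra}
attached to $(F,G_1,G_2)$, with the same generators. Hence
$\SX_0=\WP(F,G_1,G_2)$. By flatness it has the Hilbert polynomial of $X$,
and this determines the type by \eqref{hilb}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{connected}
Let $X$ and $X'$ be smooth surfaces in $\PP^N$ with the same Hilbert
polynomial $P$. Assume that each of them spans at least a $\PP^7$ or, more
generally, satisfies $(*)$. Then the points $[X]$ and $[X']$ of
$\mathrm{Hilb}_P(\PP^N)$ are joined by a chain of at most three irreducible
curves, not necessarily complete, all of whose points correspond to unmixed
surfaces.

In particular, if $N\geq7$, all smooth non--degenerate surfaces with Hilbert
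polynomial $P$ lie in one connected component of the locus of unmixed
subschemes of $\PP^N$.
\end{theorem}

\begin{proof}
By Corollary~\ref{star}, both surfaces satisfy $(*)$.
Theorem~\ref{degeneration} gives two flat families over $\mathbf A^1$ that
join $X$ and $X'$ to extremal multiple planes of the same type. All their
other members are projectively equivalent to $X$ or to $X'$. By
Proposition~\ref{irreducible}, the two multiple planes correspond to points
of the irreducible variety $\ST$. An irreducible curve in $\ST$ through
these points gives the third family.
\end{proof}

We end with two comments on the scope of the theorem.

\begin{remark}
\leavevmode
\begin{enumerate}
\item The surfaces joined need not be homeomorphic. For example, the
product of two smooth plane cubics in its Segre embedding spans $\PP^8$
and has Hilbert polynomial $9m^2$. So does a bielliptic surface embedded
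by $3A$, where $A$ is ample and $A^2=2$. Their irregularities are $2$
and $1$.
\item The bound on the span is used only in Theorem~\ref{trisecant} and
Corollary~\ref{star}. So Theorem~\ref{connected} also applies to every
smooth surface spanning $\PP^5$ or $\PP^6$, other than the Veronese
surface, whose trisecant lines sweep out at most a threefold. We do not
know whether this condition on the trisecants can fail for such a surface.
\end{enumerate}
\end{remark}

\end{document}
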